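\documentclass[11pt]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The Ramanujan--Petersson problem for twisted modular forms]{The Ramanujan--Petersson problem for twisted modular forms of negative second weight}
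\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F30 (primary), 11F06, 11F41, 20H10 (secondary)}
\keywords{Fourier coefficients, non-arithmetic Fuchsian groups, modular embeddings, twisted modular forms, heights}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a non-arithmetic Fuchsian group with a modular embedding into a Hilbert modular surface. M\"oller and Zagier proved that the Fourier coefficients of a twisted cusp form of weight $(k,l)$ on $\Gamma$ are $O(n^{w/2})$, where $w=k+|l|$. We determine the optimal exponent for every $l\le-2$. It equals $w/2-1$ and coincides with the exponent of the quadratic mean, so the analogue of the Ramanujan--Petersson conjecture holds for these forms. The true order is not a pure power of $n$: a factor $\exp(-c\sqrt{\log n})$ appears, which we estimate from both sides for the triangle group $\Delta(2,5,\infty)$. We also show that Carath\'eodory's bound for the coefficients of the modular embedding admits no power saving, and we find the sharp constant in McMullen's quadratic height bound for $\Delta(2,5,\infty)$.
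\end{abstract}

\maketitle

\section{Introduction}

The size of the Fourier coefficients of cusp forms is one of the oldest themes in the theory of automorphic forms. The model case is Ramanujan's function $\tau(n)$, which satisfies
\begin{equation}\label{eq:tau}
\sum_{n\le X}\tau(n)^2\asymp X^{12},\qquad \tau(n)=O\bigl(n^{11/2+\eps}\bigr).
\end{equation}
In words, no coefficient exceeds the quadratic mean by a power of $n$. This is the content of the Ramanujan--Petersson conjecture, proved for holomorphic forms of integral weight $k\ge2$ on congruence groups by Deligne~\cite{De}.

The first estimate in~\eqref{eq:tau} has an analogue on every cofinite Fuchsian group with cusps, and Sarnak suggested that the second one might hold in the same generality (see~\cite{Sa} and~\cite[\S0.7]{BR}). Good~\cite{Go}, for holomorphic forms, and Bernstein--Reznikov~\cite{BR}, for Maass forms, obtained bounds for arbitrary groups that exceed the quadratic mean by $n^{1/3+\eps}$.

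Among non-arithmetic groups, those with the richest arithmetic are the ones with a \emph{modular embedding}. Let $K\subset\R$ be a real quadratic field with conjugation $\sigma$, and let $\Gamma$ be a cofinite Fuchsian group contained in a Hilbert modular group of $K$. A modular embedding for $\Gamma$ is a holomorphic map $\varphi\colon\HH\to\HH$ such that
\begin{equation}\label{eq:modemb}
\varphi(\gamma z)=\gamma^\sigma\varphi(z)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Such maps were constructed for triangle groups by Cohen and Wolfart~\cite{CW}, and Teichm\"uller curves provide infinitely many further examples. M\"oller and Zagier~\cite{MZ} attached to $(\Gamma,\varphi)$ the \emph{twisted modular forms} of weight $(k,l)$, which transform by
\begin{equation}\label{eq:twisted}
f(\gamma z)=(cz+d)^k\,(c^\sigma\varphi(z)+d^\sigma)^l\,f(z),\qquad \gamma=\sm abcd\in\Gamma.
\end{equation}
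The second weight $l$ can be negative. For instance $\varphi'$ has weight $(2,-2)$, and its powers times classical cusp forms are twisted cusp forms. For a twisted cusp form they proved the estimate
\begin{equation}\label{eq:MZ}
a(n)=O\bigl(n^{w/2}\bigr),\qquad w:=k+|l|
\end{equation}
(\cite[Theorem 2.1]{MZ}). This leaves open the Ramanujan--Petersson problem for twisted forms: what is the optimal exponent, and is it the exponent of the quadratic mean?

We answer both questions when $l\le-2$. Write $a_\fa(n)$ for the Fourier coefficients of $f$ at the cusp $\fa$. Our main result is the following (Theorem~\ref{thm:main}).

\begin{theorem*}
Let $\Gamma$ be as above, non-arithmetic and with cusps. Let $f\ne0$ be a twisted cusp form of weight $(k,l)$ with $l\le-2$. Then
\[
a_\fa(n)=O\bigl(n^{w/2-1}\bigr)\quad\text{at every cusp }\fa,\qquad\text{and}\qquad
\sum_\fa\sum_{n\le X}|a_\fa(n)|^2=X^{w-1+o(1)}.
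\]
In particular, $w/2-1$ is the smallest exponent valid at all cusps.
\end{theorem*}

As far as we know, these are the first cusp forms on non-arithmetic Fuchsian groups whose optimal exponent has been determined. The exponent is independent of the group. The quadratic mean is also determined for $l=-1$. We do not settle the pointwise problem for $l\ge-1$; in particular, the classical case $l=0$ remains open.

The group becomes visible at a finer scale. Define
\begin{equation}\label{eq:delta}
\delta:=\frac12\,\inf_{P,Q}\;\log\frac{\tr(PQ)-2}{\tr(PQ)^\sigma-2},\qquad
E(X):=\exp\sqrt{\delta\log X},
\end{equation}
where $P,Q$ run over the pairs of non-commuting unipotent elements of $\Gamma$. We will see that $\delta>0$. The second result combines Theorems~\ref{thm:main} and~\ref{thm:golden}.

\begin{theorem*}
With the same hypotheses, for every $\eps>0$,
\[
a_\fa(n)=O\bigl(n^{w/2-1}E(n)^{2-|l|+\eps}\bigr).
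\]
If $\Gamma$ has finite index in $\Delta(2,5,\infty)$, then $\delta=2\log\frac{1+\sqrt5}2$, and at every cusp
\[
\limsup_{n\to\infty}\frac{|a_\fa(n)|}{n^{w/2-1}E(n)^{-|l|}}>0.
\]
\end{theorem*}

The bound $O(n^{w/2-1})$ is a short consequence of the harmonicity of $\im\varphi$. The remaining assertions are arithmetic, and depend on the \emph{height} $h(z)=-\frac12\log(\im z\cdot\im\varphi(z))$ studied in Section~\ref{sec:heights}. The closest earlier work is that of McMullen~\cite{Mc}. He combined the Schwarz lemma with a descent on heights to prove that all points of $\PP^1(K)$ are cusps, a fact due to Leutbecher~\cite{Le} for $\Delta(2,5,\infty)$. He also bounded the logarithmic size of a cusp by a multiple of the square of its logarithmic height, and showed that the exponent~$2$ is optimal. We use his descent and refine it so that it yields the constant $\delta$ (Theorem~\ref{thm:height}). In the other direction, we construct points of very small height for \emph{every} group $\Gamma$ (Theorem~\ref{thm:small}). The construction rests on the observation that a suitable power of a parabolic element acts on a given unit like the Galois conjugation.

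Two corollaries are worth recording. Corollary~\ref{cor:phi} concerns the Fourier coefficients $B_\fa(n)$ of $\varphi$ itself, which are bounded by a theorem of Carath\'eodory~\cite[Proposition 1.1]{MZ}. They tend to zero in quadratic mean, but more slowly than every power of $n$. Corollary~\ref{cor:length} is McMullen's bound with an explicit constant, and this constant is attained for $\Delta(2,5,\infty)$. That group is discussed in Section~\ref{sec:examples}.

\section{Heights along modular embeddings}\label{sec:heights}

\subsection{Modular embeddings}\label{sec:setup}

Let $\OO$ be the ring of integers of $K$. Throughout, $\Gamma\subset\SL_2(K)$ is a non-arithmetic cofinite Fuchsian group with cusps, contained in a group commensurable with $\SL_2(\OO)$, and $\varphi$ satisfies~\eqref{eq:modemb}. The entries of the elements of $\Gamma$ have bounded denominators. We write $z=x+iy$ and $e(z)=e^{2\pi iz}$, and denote by $d$ the hyperbolic distance of curvature $-1$. Implied constants may depend on $\Gamma$, on the form under consideration, and on $\eps$.

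The map $\varphi$ is not an automorphism of $\HH$. Otherwise $\tr\gamma^\sigma=\pm\tr\gamma$, hence $(\tr\gamma)^2\in\Z$, for all $\gamma\in\Gamma$, and $\Gamma$ would be arithmetic by Takeuchi's criterion~\cite{Ta}. By the Schwarz--Pick lemma, $\varphi$ strictly decreases distances.

Let $\fa$ run over representatives of the cusps of $\Gamma$. Choose $g_\fa\in\SL_2(K)$ with $g_\fa\infty=\fa$, and $\alpha_\fa>0$ with $\sm1{\alpha_\fa}01\in g_\fa^{-1}\Gamma g_\fa$. Put $\varphi_\fa:=(g_\fa^\sigma)^{-1}\circ\varphi\circ g_\fa$ and $\rho_\fa:=\alpha_\fa^\sigma/\alpha_\fa$. By~\cite[Proposition 1.1 and Corollary 1.2]{MZ} we have $\rho_\fa>0$ and
\begin{equation}\label{eq:phiexp}
\varphi_\fa(z)=\rho_\fa z+\sum_{n\ge0}B_\fa(n)\,e(nz/\alpha_\fa),\qquad
\rho_\fa y\le\im\varphi_\fa(z)\le\rho_\fa y+O(1+1/y).
\end{equation}
The pair $(g_\fa^{-1}\Gamma g_\fa,\varphi_\fa)$ satisfies the same hypotheses as $(\Gamma,\varphi)$ and has the same invariant $\delta$. When working at a single cusp we may therefore assume that $\fa=\infty$ and $g_\fa=1$, and we then drop the index $\fa$.

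Fix $T$ so large that the distinct horoballs $\gamma g_\fa\{\im z>T\}$, $\gamma\in\Gamma$, are disjoint. Let $Y\subset\HH$ be the complement of their union. It is closed and $\Gamma\backslash Y$ is compact.

\subsection{The defect of a geodesic}

We measure the contraction of $\varphi$ by the \emph{defect}
\[
L(z_1,z_2):=d(z_1,z_2)-d\bigl(\varphi(z_1),\varphi(z_2)\bigr).
\]
This function is continuous, $\Gamma$-invariant, and positive for $z_1\ne z_2$. By the triangle inequality,
\begin{equation}\label{eq:super}
L(z_1,z_3)\ge L(z_1,z_2)+L(z_2,z_3)\qquad\text{if }z_2\text{ lies on the geodesic segment }[z_1,z_3].
\end{equation}
So the defect of a segment increases with the segment. The defect of a geodesic ray or line is defined as the supremum of the defects of its segments.

\begin{lemma}\label{lem:defect}
\leavevmode
\begin{enumerate}
\item A geodesic ray that meets $Y$ at arbitrarily large times has infinite defect. Every other ray ends at a cusp.
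\item Let $P,Q\in\Gamma$ be non-commuting unipotent elements and $\tau=\tr(PQ)-2$. The line joining their fixed points has defect $\log(\tau/\tau^\sigma)$. Moreover $\delta>0$.
\item For every $0<\eta<\delta$ there is $R>0$ such that every segment of length $2R$ with midpoint in $Y$ has defect at least $2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness there is $c_0>0$ such that $L(z_1,z_2)\ge c_0$ whenever $z_1\in Y$ and $d(z_1,z_2)=1$. Together with~\eqref{eq:super} this gives the first assertion. A ray that eventually avoids $Y$ eventually stays in a single horoball, and so converges to its base point.

(2) After a conjugation in $\SL_2(K)$ we have $P=\sm1\alpha01$ and $Q=\sm10\beta1$, so that $\tau=\alpha\beta$. Put $\rho_1=\alpha^\sigma/\alpha$ and $\rho_2=\beta^\sigma/\beta$. Formula~\eqref{eq:phiexp} at the cusps $\infty$ and $0$ shows that $\rho_1,\rho_2>0$ and that, as $y\to\infty$,
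\[
\varphi(iy)=i\rho_1y+O(1),\qquad -1/\varphi(i/y)=i\rho_2y+O(1).
\]
Hence $d(\varphi(iy),\varphi(i/y))=\log(\rho_1\rho_2y^2)+o(1)$, while $d(iy,i/y)=2\log y$. The defect of the line is therefore $-\log(\rho_1\rho_2)=\log(\tau/\tau^\sigma)$. A line joining two cusps meets $Y$, so $2\delta\ge c_0$.

(3) By (1) and (2), every geodesic line has defect at least $2\delta$. Consider the compact set of unit tangent vectors based in $Y$, modulo $\Gamma$. Let $U_R$ be the subset of those vectors for which the tangent segment of length $2R$, centered at the base point, has defect larger than $2\eta$. The sets $U_R$ are open, increase with $R$, and cover. So one of them is the whole set.
\end{proof}

\subsection{Heights}

For a non-zero real row vector $v=(v_1,v_2)$ put $|v|_z:=|v_1z+v_2|/\sqrt y$. Then $|v|_i$ is the Euclidean norm $\|v\|$, and $|v|_{gz}=|vg|_z$ for $g\in\SL_2(\R)$. If $v$ is the bottom row of $g$, then $|v|_z^{-2}=\im(gz)$. It follows that $\log|v|_z$ is a $\frac12$-Lipschitz function of $z$, which decreases at rate exactly $\frac12$ along the rays ending at $-v_2/v_1$.

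For $v\in K^2\smallsetminus\{0\}$ define
\[
h_v(z):=\log|v|_z+\log|v^\sigma|_{\varphi(z)}.
\]
This function is $1$-Lipschitz. For $\gamma\in\Gamma$, and for $z$ in a fixed compact set, we have
\begin{equation}\label{eq:hnorm}
h_v(\gamma z)=h_{v\gamma}(z)=\log\bigl(\|v\gamma\|\,\|(v\gamma)^\sigma\|\bigr)+O(1).
\end{equation}
If $z_2$ lies on the ray from $z_1$ to $-v_2/v_1$, then
\begin{equation}\label{eq:mono}
h_v(z_1)-h_v(z_2)\ge\tfrac12L(z_1,z_2).
\end{equation}
The \emph{height} at the cusp $\fa$ is obtained from the vector $v_\fa:=(0,1)g_\fa^{-1}$:
\[
h_\fa(z):=h_{v_\fa}(g_\fa z)=-\tfrac12\log\bigl(y\,\im\varphi_\fa(z)\bigr).
\]
By~\eqref{eq:mono}, $h_\fa(x+iy)$ increases as $y$ decreases. We recall McMullen's description of the cusps, whose proof is now immediate.

\begin{prop}[McMullen~\cite{Mc}]\label{prop:cusps}
Every point of $\PP^1(K)$ is a cusp of $\Gamma$.
\end{prop}

\begin{proof}
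Let $v\in K^2\smallsetminus\{0\}$. The entries of the vectors $v\gamma$ have bounded denominators, so the norms of the non-zero ones are bounded away from zero. By~\eqref{eq:hnorm}, $h_v$ is bounded below on $Y$. If a ray ending at $-v_2/v_1$ met $Y$ at arbitrarily large times, then $h_v$ would tend to $-\infty$ along it, by~\eqref{eq:mono} and Lemma~\ref{lem:defect}(1). This is impossible, so the ray ends at a cusp.
\end{proof}

The height also controls the time that a geodesic can spend in a horoball. Let $\infty$ be a cusp, and fix $0<y_0\le1$ such that the region $y\le y_0$ is disjoint from the horoball at $\infty$.

\begin{lemma}\label{lem:depth}
There is a constant $C$ with the following property. If a vertical segment lies in the region $y\le y_0$, has lower endpoint $z$, and its interior avoids $Y$, then its length is at most $2h(z)+C$.
\end{lemma}

\begin{proof}
The interior of the segment lies in a horoball $g\{\im z>T\}$, where $g=\gamma g_\fb$ for some $\gamma\in\Gamma$ and some cusp $\fb$, and $g\infty\ne\infty$. The lower left entry $c$ of $g^{-1}$ is non-zero and has bounded denominator, so $|cc^\sigma|\gg1$. For $\zeta$ on the segment put $s=\im(g^{-1}\zeta)$. By~\eqref{eq:phiexp},
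\[
s\le\frac1{c^2\im\zeta},\qquad
\rho_\fb\, s\le\im\varphi_\fb(g^{-1}\zeta)=\im\bigl((g^\sigma)^{-1}\varphi(\zeta)\bigr)\le\frac1{(c^\sigma)^2\im\varphi(\zeta)}.
\]
Multiplying the two inequalities gives $s\ll e^{h(\zeta)}\le e^{h(z)}$. So $g^{-1}$ maps the segment to a geodesic arc in a strip $T\le\im\le T'$ with $T'\ll e^{h(z)}$.

Along this arc the imaginary part has the form $A/\cosh u$, where $u$ is arc length. Since $\cosh u_2/\cosh u_1\ge\frac12e^{u_2-u_1}$ for $0\le u_1\le u_2$, each of the at most two monotone pieces of the arc has length at most $\log(2T'/T)$.
\end{proof}

\begin{theo}\label{thm:height}
At every cusp, uniformly in $x$ as $y\to0$,
\[
h_\fa(x+iy)\ge(1-o(1))\sqrt{\delta\log(1/y)}.
\]
Equivalently, $\im\varphi_\fa(z)\ll y^{-1}E(1/y)^{-2+\eps}$ for $y\le1$ and every $\eps>0$.
\end{theo}

\begin{proof}
Assume $\fa=\infty$. Fix $0<\eta<\delta$ and let $R$ be as in Lemma~\ref{lem:defect}(3). Put $z(t)=x+iy_0e^{-t}$ and $H(t)=h(z(t))$ for $t\ge0$. The function $H$ is increasing, and $H(0)$ is bounded because $h$ is periodic in $x$. Enlarging the constant of Lemma~\ref{lem:depth}, we may assume that $2H(0)+C\ge0$. Let $t^*=\log(y_0/y)$ and $M=H(t^*)$.

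Let $t_1$ be the first time $t\ge R$ with $z(t)\in Y$, and let $t_{i+1}$ be the first such time $t\ge t_i+2R$. Let $t_1,\dots,t_s$, with $s\ge0$, be those of these times that exist and are at most $t^*-R$. The intervals $[t_i-R,t_i+R]$ lie in $[0,t^*]$ and have disjoint interiors. By~\eqref{eq:mono}, $H$ increases by at least $\eta$ on each of them. Therefore
\[
s\eta\le M+C,\qquad H(t_i)\le M-(s-i)\eta .
\]

Set $t_0=-R$. The geodesic avoids $Y$ during each of the open intervals $(t_{i-1}+2R,t_i)$, $1\le i\le s$, and during $(t_s+2R,t^*-R)$. Lemma~\ref{lem:depth} bounds their lengths by $2H(t_i)+C$ and $2M+C$ respectively. Adding up, we get
\begin{align*}
t^*&\le\sum_{i=1}^s\bigl(2M-2(s-i)\eta+C+2R\bigr)+2M+C+2R\\
&=2sM-\eta s^2+O_\eta(|M|+1)\;\le\;\frac{M^2}{\eta}+O_\eta(|M|+1).
\end{align*}
Since $M$ is bounded below, it follows that $M\ge(1-o(1))\sqrt{\eta t^*}$. Finally let $\eta\to\delta$.
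\end{proof}

Taking $z=\gamma i$ and using~\eqref{eq:hnorm}, we obtain McMullen's quadratic bound with an explicit constant.

\begin{coro}[Length and height]\label{cor:length}
Let $\infty$ be a cusp, and let $v$ run over the bottom rows of the elements of $\Gamma$. As $\|v\|\to\infty$,
\[
\log\|v\|\le\Bigl(\frac1{2\delta}+o(1)\Bigr)\log^2\bigl(\|v\|\,\|v^\sigma\|\bigr).
\]
\end{coro}

\subsection{Points of small height}

We now show that the height can be much smaller than $\log(1/y)$. Fix a unit $\omega>1$ of $\OO$ with $\omega^\sigma=\omega^{-1}$. In this subsection $t$ stands for $\omega^n$, and a \emph{progression} is an infinite arithmetic progression of positive integers.

\begin{lemma}\label{lem:step}
Let $a,b$ be a basis of $K^2$ and let $\mathcal N$ be a progression. There exist a basis $a_1,b_1$ of $K^2$ and a progression $\mathcal N_1\subset\mathcal N$ such that
\[
t\,(a_1+t^{-1}b_1)\in(a+t^{-1}b)\,\Gamma\qquad\text{for all }n\in\mathcal N_1.
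\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cusps} there is a unipotent element $P\ne1$ of $\Gamma$ with $bP=b$. Then $aP=a+\theta b$ for some $\theta\in K^\times$. The rational number
\[
\mathrm{Tr}_{K/\Q}\Bigl(\frac1{\theta t}\Bigr)=\frac1{\theta t}+\frac t{\theta^\sigma}
\]
is periodic in $n$ modulo $\Z$, because $\omega$ has finite order modulo a denominator of $1/\theta$. On a suitable progression $\mathcal N_1\subset\mathcal N$ it is therefore congruent to a fixed $j_0\in\Q$. For $n\in\mathcal N_1$ the number $j=j_0-1/(\theta t)-t/\theta^\sigma$ is an integer, and
\[
(a+t^{-1}b)P^j=a+(t^{-1}+j\theta)\,b=-\frac{\theta}{\theta^\sigma}\,t\,b+(a+j_0\theta b).
\]
So we can take $a_1=-(\theta/\theta^\sigma)b$ and $b_1=a+j_0\theta b$.
\end{proof}

One application of the lemma multiplies the length of the vector by roughly $t$, and divides the length of its conjugate by roughly $t$. Since the shape of the vector is preserved, the step can be repeated.

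\begin{theo}\label{thm:small}
Let $\eps>0$. For every sufficiently small $y>0$ there exist a cusp $\fa$ and $x\in\R$ such that
\[
h_\fa(x+iy)\le\eps\log(1/y).
\]
\end{theo}

\begin{proof}
Fix an integer $r>1/\eps$; implied constants may depend on $r$. Apply Lemma~\ref{lem:step} $r$ times, starting from the standard basis. We obtain a basis $a_r,b_r$ and a progression $\mathcal N$ such that for each $n\in\mathcal N$ there is $\gamma_1\in\Gamma$ with
\[
(1,t^{-1})\,\gamma_1=t^r(a_r+t^{-1}b_r).
\]

By Proposition~\ref{prop:cusps} there are a cusp $\fa$, an element $\gamma_0\in\Gamma$ and $\kappa\in K^\times$, all depending on $n$, such that $v_\fa\gamma_0=\kappa\,(1,t^{-1})$. We need two facts about $\kappa$. First, the entries of $v_\fa\gamma_0$ generate the fractional ideal $\kappa\OO$. Since $\gamma_0$ and $\gamma_0^{-1}$ have bounded denominators, this ideal lies in a finite set, and so $|\kappa\kappa^\sigma|\ll1$. Second, $\|v_\fa\gamma_0\|^{-2}=\im(g_\fa^{-1}\gamma_0i)$ is bounded above because $\fa$ is a cusp. So $|\kappa|\gg1$.

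Put $v=v_\fa\gamma_0\gamma_1$. Then $v=\kappa t^r(a_r+t^{-1}b_r)$ and $v^\sigma=\kappa^\sigma t^{-r}(a_r^\sigma+t\,b_r^\sigma)$. For large $n$ we get
\[
\|v\|\gg t^r,\qquad \|v\|\,\|v^\sigma\|\ll t.
\]
By~\eqref{eq:hnorm}, the point $z=g_\fa^{-1}\gamma_0\gamma_1i$ satisfies $\im z\le C_1t^{-2r}$ for a constant $C_1$, and $h_\fa(z)\le\log t+O(1)$.

Given a small $y$, take the least $n\in\mathcal N$ with $C_1t^{-2r}\le y$. Then $t\ll y^{-1/(2r)}$. By monotonicity,
\[
h_\fa(\re z+iy)\le h_\fa(z)\le\frac1{2r}\log(1/y)+O(1).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:onecusp}
Suppose that $\Gamma$ has finite index in a group $\Gamma_0$ with one cusp, for which $\varphi$ is still a modular embedding. Then the cusp $\fa$ in Theorem~\ref{thm:small} can be prescribed: apply the theorem to $\Gamma_0$, with $g_\fa$ as the chosen matrix for its cusp.
\end{rem}

\section{Fourier coefficients of twisted modular forms}

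\subsection{Twisted modular forms}

Let $k,l\in\Z$, and let $f$ be a holomorphic function on $\HH$ satisfying~\eqref{eq:twisted}. For $g_\fa=\sm abcd$ put
\[
f_\fa(z):=(cz+d)^{-k}\bigl(c^\sigma\varphi_\fa(z)+d^\sigma\bigr)^{-l}f(g_\fa z).
\]
Following~\cite[Section 2]{MZ}, $f$ is a twisted modular form of weight $(k,l)$ if
\[
f_\fa(z)=\sum_{n\ge0}a_\fa(n)\,e(nz/\alpha_\fa)
\]
at every cusp, and a twisted cusp form if moreover all $a_\fa(0)$ vanish. The function
\[
F(z):=|f(z)|\;y^{k/2}\,(\im\varphi(z))^{l/2}
\]
is $\Gamma$-invariant, and $F(g_\fa z)=|f_\fa(z)|\,y^{k/2}(\im\varphi_\fa(z))^{l/2}$. We say that $f$ has \emph{bounded norm} if $F$ is bounded. By~\eqref{eq:phiexp}, this holds for all twisted cusp forms, and for all twisted modular forms with $k+l\le0$.

\subsection{The order of growth}

\begin{theo}\label{thm:main}
Let $f\ne0$ be a twisted modular form of bounded norm and of weight $(k,-m)$, with $m\ge1$. Put $w=k+m$ and let $\eps>0$.
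\begin{enumerate}
\item If $m\ge2$, then at every cusp
\[
a_\fa(n)\ll n^{w/2-1}\qquad\text{and}\qquad a_\fa(n)\ll n^{w/2-1}E(n)^{2-m+\eps}.
\]
\item For all large $X$,
\[
X^{w-1-\eps}\;\ll\;\sum_\fa\sum_{n\le X}|a_\fa(n)|^2\;\ll\;X^{w-1}E(X)^{2-2m+\eps}.
\]
\end{enumerate}
In the situation of Remark~\ref{rem:onecusp}, the lower bound holds at each cusp separately.
\end{theo}

\begin{proof}
By the definitions of $F$ and $h_\fa$,
\begin{equation}\label{eq:size}
|f_\fa(z)|=F(g_\fa z)\,y^{-k/2}(\im\varphi_\fa(z))^{m/2}=F(g_\fa z)\,y^{-w/2}e^{-mh_\fa(z)}.
\end{equation}

We start with the upper bounds, assuming $\fa=\infty$. Let $y\le1$. By~\eqref{eq:phiexp},
\[
\frac1\alpha\int_0^\alpha\im\varphi(x+iy)\,dx=\rho y+\im B(0)\ll1.
\]
Hence for every real $p$ with $pm\ge2$,
\begin{equation}\label{eq:Lp}
\int_0^\alpha|f(x+iy)|^p\,dx\ll y^{-pk/2}\Bigl(\max_x\,\im\varphi(x+iy)\Bigr)^{pm/2-1}.
\end{equation}
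The maximum is $O(1/y)$ by~\eqref{eq:phiexp}, and $O(y^{-1}E(1/y)^{-2+\eps})$ by Theorem~\ref{thm:height}. Since $a(n)\ll\int_0^\alpha|f(x+i/n)|\,dx$, the case $p=1$ gives (1). The case $p=2$, $y=1/X$ and Parseval's identity give the upper bound in (2).

We also note that $k\ge0$, so that $w\ge m\ge1$. Indeed, $|f|^{2/m}$ is a subharmonic function of $e(z/\alpha)$ in the unit disc, so the left-hand side of~\eqref{eq:Lp} for $p=2/m$ does not decrease as $y\to0$. If $k<0$, the right-hand side tends to zero, which forces $f=0$.

We turn to the lower bound. Let $0<\eps<1/4$, let $X$ be large, and put $y=X^{-1+\eps}$. Take $\fa$ and $x$ from Theorem~\ref{thm:small}, or from Remark~\ref{rem:onecusp}, and assume again that $\fa=\infty$. Move vertically upwards from $x+iy$. By Lemma~\ref{lem:depth} we meet $Y$ at a point $z_1=x+iy_1$ with
\begin{equation}\label{eq:z1}
y\le y_1\ll y^{1-2\eps},\qquad h(z_1)\le\eps\log(1/y).
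\end{equation}

The integral of $F^2$ over the hyperbolic disc of radius $1$ about a point is a positive, continuous, $\Gamma$-invariant function of that point. So it is bounded away from zero on $Y$. On the disc about $z_1$ the imaginary part lies in $[y_1/e,ey_1]$, the real part varies by less than $\alpha$, and $h\le h(z_1)+1$. Thus~\eqref{eq:size} gives
\[
\int_{y_1/e}^{ey_1}\int_0^\alpha|f(\xi+is)|^2\,d\xi\,\frac{ds}{s^2}\gg y_1^{-w}e^{-2mh(z_1)}.
\]
Put $c=4\pi/(e\alpha)$. From Parseval's identity, \eqref{eq:z1} and $w\ge1$ we obtain
\[
\sum_{n\ge0}|a(n)|^2e^{-cny}\gg y_1^{1-w}e^{-2mh(z_1)}\gg y^{(1-2\eps)(1-w)+2m\eps}=X^{w-1-O(\eps)}.
\]
The coefficients grow at most polynomially, by the upper bound in (2), and $Xy=X^\eps$. So the terms with $n>X$ contribute less than any fixed power of $1/X$. As $\eps$ is arbitrary, the lower bound follows.
\end{proof}

For $m\ge2$ we have $w\ge2$, so part (2) excludes an estimate $a_\fa(n)=O(n^\theta)$ at all cusps with $\theta<w/2-1$. This proves the first theorem of the introduction.

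\begin{coro}[Coefficients of the modular embedding]\label{cor:phi}
For every $\eps>0$ and all large $X$,
\[
X^{1-\eps}\;\ll\;\sum_\fa\sum_{1\le n\le X}|B_\fa(n)|^2\;\ll\;X\,E(X)^{-2+\eps}.
\]
\end{coro}

\begin{proof}
The derivative $\varphi'$ is a twisted modular form of weight $(2,-2)$, so it has bounded norm and $w=4$. Its expansion at $\fa$ is $\varphi_\fa'$, whose $n$-th coefficient is $2\pi i\,nB_\fa(n)/\alpha_\fa$ for $n\ge1$. The lower bound follows from Theorem~\ref{thm:main}(2). So does the upper bound, after summation over dyadic ranges.
\end{proof}

\begin{rem}
Non-arithmeticity is essential. If $\Gamma=\SL_2(\Z)$ and $\varphi(z)=z$, twisted cusp forms are classical cusp forms of weight $k+l$, and the optimal exponent is $(k+l-1)/2$. What fails in this case is Proposition~\ref{prop:cusps}.
\end{rem}

\begin{rem}
The first bound in Theorem~\ref{thm:main}(1) extends to modular embeddings $(\mathrm{id},\varphi_2,\dots,\varphi_g)$ over totally real fields of degree $g$. It holds for cusp forms of weight $(k,-m_2,\dots,-m_g)$ with all $m_j\ge0$ and $m:=\sum m_j\ge2$: replace $\im\varphi$ by $\sum_j\im\varphi_j$ in~\eqref{eq:Lp}. We do not know the optimal exponent when $g\ge3$.
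\end{rem}

\subsection{Example: the group $\Delta(2,5,\infty)$}\label{sec:examples}

Let $\lambda=(1+\sqrt5)/2$, so that $\lambda^\sigma=-1/\lambda$. We realize $\Delta(2,5,\infty)$ as the subgroup of $\SL_2(\Z[\lambda])$ generated by
\[
P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1/\lambda\\ \lambda&0\end{pmatrix}.
\]
This group is non-arithmetic and has one cusp. Its modular embedding~\cite{CW} maps the triangle $\{0<x<\frac12,\ |z|>1/\lambda\}$, with angles $(\frac\pi2,\frac\pi5,0)$, conformally onto the triangle $\{0<x<\frac12,\ |z|>\lambda\}$, with angles $(\frac\pi2,\frac{2\pi}5,0)$, and is extended to $\HH$ by reflection.

\begin{lemma}\label{lem:golden}
For $\Delta(2,5,\infty)$ and its subgroups of finite index we have $\delta=2\log\lambda$. For every $r\ge0$ there is $\gamma_r\in\Delta(2,5,\infty)$ with bottom row
\[
u_r=(-1)^r\lambda^{r^2+1}\,(1,\lambda^{-2r}).
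\]
\end{lemma}

\begin{proof}
Replacing the unipotent elements in~\eqref{eq:delta} by powers multiplies $\tr(PQ)-2$ by a rational number. So $\delta$ does not change under passage to a subgroup of finite index. If $\gamma$ has lower left entry $c$, then $\tr(P\gamma P\gamma^{-1})-2=-c^2$. Hence $\delta$ is the infimum of $\log|c/c^\sigma|$ over the non-zero lower left entries.

Conjugation by $\mathrm{diag}(\lambda,1)$ turns our group into the Hecke group generated by $S_0=\sm0{-1}10$ and $U=\sm\lambda{-1}10$, and turns the entry $c$ into $c_0=c/\lambda$. We have $S_0^2=U^5=-1$. So every element of the Hecke group is, up to sign and up to a factor $S_0$ on either side, a product of the matrices $U^jS_0^{-1}$, $1\le j\le4$. These are
\[
\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\lambda&\lambda\\1&\lambda\end{pmatrix},\qquad
\begin{pmatrix}\lambda&1\\\lambda&\lambda\end{pmatrix},\qquad
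\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}.
\]
Thus $|c_0|$ is a sum of non-negative powers of $\lambda$, which gives the well-known inequality $|c_0^\sigma|\le|c_0|$. Therefore $|c/c^\sigma|\ge\lambda^2$, with equality for $S$.

For the second assertion, note that $u_0=(0,1)SP$. The number $j=\lambda^{2r}+\lambda^{-2r}$ is an integer, and
\[
(1,\lambda^{-2r})P^{-j}S=(1,-\lambda^{2r})S=-\lambda^{2r+1}(1,\lambda^{-2r-2}).
\]
Hence $u_rP^{-j}S=u_{r+1}$.
\end{proof}

We have $\|u_r\|\asymp\lambda^{r^2}$ and $\|u_r\|\,\|u_r^\sigma\|\asymp\lambda^{2r}$. These vectors show once more that the exponent $2$ in McMullen's bound is optimal. They also show that the constant $1/(2\delta)$ in Corollary~\ref{cor:length} is attained.

\begin{theo}\label{thm:golden}
Let $\Gamma$ have finite index in $\Delta(2,5,\infty)$, so that $E(X)=\exp\sqrt{2\log\lambda\cdot\log X}$.
\begin{enumerate}
\item As $y\to0$, we have $\max_x\im\varphi(x+iy)=y^{-1}E(1/y)^{-2+o(1)}$.
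\item If $f$ is as in Theorem~\ref{thm:main}, then at every cusp
\[
\limsup_{n\to\infty}\frac{|a_\fa(n)|}{n^{w/2-1}E(n)^{-m}}>0.
\]
\end{enumerate}
\end{theo}

\begin{proof}
Fix $\zeta\in\HH$ and put $z_r=\gamma_r\zeta$ and $y_r=\im z_r$. Then $y_r\asymp\lambda^{-2r^2}$, and by~\eqref{eq:hnorm}
\begin{equation}\label{eq:hr}
h(z_r)=2r\log\lambda+O(1)=\log E(1/y_r)+O(1).
\end{equation}

(1) Given a small $y$, take the least $r$ with $y_r\le y$. Then $h(\re z_r+iy)\le h(z_r)\le\log E(1/y)+O(1)$. This gives the lower bound, and the upper bound is Theorem~\ref{thm:height}.

(2) A different choice of $g_\fa$ or $\alpha_\fa$ only rescales the coefficients and their indices, up to factors of modulus one. After conjugating $\Gamma$ inside $\Delta(2,5,\infty)$ we may therefore assume that $\fa=\infty$ and $g_\fa=1$. Choose $\zeta$ so that its orbit under $\Delta(2,5,\infty)$ contains no zero of $f$. On this orbit $F$ takes finitely many values, all positive. By~\eqref{eq:size} and~\eqref{eq:hr},
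\[
|f(z_r)|\gg y_r^{-w/2}E(1/y_r)^{-m}.
\]
Suppose that $a(n)=o(n^{w/2-1}E(n)^{-m})$. Since $w>0$ and $E$ is slowly varying, Karamata's Abelian theorem gives
\[
|f(z)|\le\sum_{n\ge0}|a(n)|\,e^{-2\pi ny/\alpha}=o\bigl(y^{-w/2}E(1/y)^{-m}\bigr)\qquad\text{as }y\to0,
\]
which is a contradiction.
\end{proof}

We close with two special cases. Applied to $\varphi'$, Theorem~\ref{thm:golden} shows that the coefficients of the modular embedding of $\Delta(2,5,\infty)$ satisfy
\[
|B(n)|\gg\exp\bigl(-2\sqrt{2\log\lambda\cdot\log n}\,\bigr)\qquad\text{for infinitely many }n.
\]
Next, let $g\ne0$ be a classical cusp form of weight $k$ on $\Delta(2,5,\infty)$. Then $g\cdot(\varphi')^2$ is a twisted cusp form of weight $(k+4,-4)$, for which~\eqref{eq:MZ} gives $a(n)=O(n^{k/2+4})$. Theorems~\ref{thm:main} and~\ref{thm:golden} give
\[
a(n)\ll n^{k/2+3}E(n)^{-2+\eps}\ \text{ for all }n,\qquad
|a(n)|\gg n^{k/2+3}E(n)^{-4}\ \text{ for infinitely many }n.
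\]

\end{document}
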